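\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}

\title{Stochastic Aggregation with Prescribed Resources:\\
A Short Proof of a Ratio Below Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In aggregation with prescribed resources, each type of request needs a
fixed set of resources. A batch of requests pays for the union of the
sets it needs, and each request pays for the time it waits. Lu, Ren, and
Liu proved that, under Poisson arrivals of known rates, a deterministic
online algorithm achieves a long-run ratio of expectations below
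$2.111$, or below $2.113$ with polynomial-time preprocessing. Their
proof uses a linear program over resources and time scales, its dual,
and a computer-certified estimate of the one-resource offline optimum.

We give a short proof that needs none of these and lowers the two
constants to $1.995$ and $1.998$. Counting disjoint time windows yields
one inequality between the purchase rates and the mean waiting times of
any offline schedule. By Cauchy--Schwarz, service periods proportional
to those waiting times are cheap. Power-of-two rounding then
synchronizes the periods. All constants can be checked by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}
Picture a workshop in which every job needs certain machines to be set
up. Jobs run together can share a setup, so it may pay to hold a job
back, although its customer then waits longer. When the sets of machines
overlap in an arbitrary pattern, this is \emph{aggregation with
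prescribed resources}. Rooted multi-level aggregation is the case in
which the sets are paths to the root of a tree.

Suppose that each type of job arrives as a Poisson process whose rate is
known. Mari, Paw\l{}owski, Ren, and Sankowski \cite{mari} introduced
this setting for rooted trees. Lu, Ren, and Liu \cite{lrl} treated
arbitrary overlap and showed that periodic service comes within a factor
$2.111$ of an optimum that sees all arrivals in advance.

Their service rule is simple, but its analysis is long. A linear program
divides the costs among one-resource problems at many time scales. Its
dual is converted into periods. The final constant depends on the
offline cost rate of Poisson TCP acknowledgment at load $27/20$, which is
bounded by a computer calculation on a Markov chain with $59{,}666$
states. This suggests a question.
\begin{quote}\itshape
Can periodic service be compared with the offline optimum directly,
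without dividing the optimum into pieces or evaluating any of them?
\end{quote}

\subsection{Our contributions}
We give such a comparison. It proves the main theorem of \cite{lrl}
(Theorem~4.1 there, made precise in Theorems~7.9 and~7.11) with the
smaller constants shown in Table~\ref{tab:results}. As in that theorem,
the algorithm is deterministic, does not know the horizon, and completes
every finite input. The bound holds at every horizon up to an additive
constant, and it covers rooted and pair aggregation on trees.

No statement of \cite{lrl} is used in the proof. Apart from standard
Poisson facts, the only outside result is polynomial-time convex
minimization. It takes the place of polynomial-time linear programming
and is needed only for computing the periods. The separate result of
\cite{lrl} on the exact optimal ratio for one resource is neither used
nor reproved here.

\begin{table}[ht]
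\centering\small
\begin{tabular}{@{}lccl@{}}
\toprule
&Ratio&With polynomial preprocessing&Numerical input\\
\midrule
Lu, Ren, and Liu \cite{lrl}&$<2.111$&$<2.113$&computer certificate\\
Theorem~\ref{thm:main}&$\le1.995$&$\le1.998$&$e$, $\ln2$, $\ln(5/2)$\\
\bottomrule
\end{tabular}
\caption{Long-run ratios of expectations for arbitrary resource sets.}
\label{tab:results}
\end{table}

\subsection{Our techniques}
\paragraph{Reading periods from the optimum.}
Let $\tau_i$ be the mean wait of type $i$ in the offline optimum, and
consider periods proportional to $\tau_i$. Their waiting cost is a fixed
multiple of the optimum's waiting cost. Only the purchases remain, and
these can be compared one resource at a time. No waiting cost has to be
shared out among resources, which was the purpose of the linear program
in \cite{lrl}. The algorithm never learns $\tau$. It minimizes an
explicit convex function, and $\tau$ only witnesses that the minimum is
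small.

\paragraph{Counting disjoint windows.}
Fix a resource, sample some of the requests that need it, and open a
time window at each sampled arrival. Either the window contains a
purchase or its request waits beyond the window. A greedy scan finds
many disjoint windows. Integrating over a common scale for their lengths
turns the number of late requests into a total waiting time. Giving type
$i$ a window proportional to $\sqrt{\tau_i}$ handles all time scales at
once, and is strong enough that we need no precise estimate for the
one-resource problem.

\subsection{Related work}
\paragraph{Stochastic aggregation.}
The closest work is \cite{lrl}. From it we take the nested-clock rule,
the formula for its purchase rate (Lemma~\ref{lem:clock}), the random
phase with the first convexity step of Lemma~\ref{lem:round}, and the
enumeration of rounding breakpoints. We include their proofs. That paper
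also uses independent thinning in its lower bound. The new comparison is
in Lemmas~\ref{lem:offline} and~\ref{lem:compare}.

\paragraph{Offline lower bounds.}
Charging an interval either a purchase or some delay is a standard
argument; Mari et al.\ \cite{mari} apply it to fixed intervals under
Poisson arrivals. Karlin, Kenyon, and Randall \cite{kkr} bound the
offline cost of TCP acknowledgment by integrating a count of
acknowledgments over a threshold. Our integration over window lengths
borrows this idea. The count of greedy windows is the one-server case of
Erlang's loss formula, which we derive in a finite-horizon form.

\paragraph{Power-of-two policies.}
Solving a continuous relaxation and rounding its periods to powers of
two is classical in inventory theory. See Roundy \cite{roundy}, and
Federgruen and Zheng \cite{fz} for submodular setup costs. Teo and
Bertsimas \cite{tb} analyze such policies by randomized rounding.

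\subsection{Organization}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:algorithm}
states the theorem and describes the algorithm, and
Section~\ref{sec:proof} contains the whole proof.
Appendix~\ref{app:family} checks that our constants improve on those of
\cite{lrl} for every choice of the parameters there.

\section{Model and basic Poisson facts}\label{sec:model}
\subsection{Requests, services, and costs}
An instance has a finite set $J$ of resources with costs $w_j>0$ and a
finite nonempty set $I$ of types. Type $i$ needs a nonempty set
$R_i\subseteq J$ and has rate $\lambda_i>0$. Write
$I_j=\{i:j\in R_i\}$ for the \emph{users} of resource $j$, and put
$\Lambda_j=\sum_{i\in I_j}\lambda_i$ and $w(R)=\sum_{j\in R}w_j$.
We assume that every resource has a user. These conventions lose
nothing: free or unused resources and types of rate zero can be ignored,
and a request that needs nothing is served on arrival.

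At any time a schedule may serve any set of pending requests, paying
$w_j$ once for each resource $j$ that some request in the set needs.
Nothing bought carries over to another service. The cost of a schedule
is the sum of these payments and of the waiting times of all requests.

\subsection{Arrivals and the performance criterion}
The types arrive as independent Poisson processes with rates
$\lambda_i$. An online algorithm knows the instance and the past
arrivals. For the input formed by the arrivals in $[0,T]$, let $\ALG_T$
be its total cost, including any cost incurred after $T$. It is not told
$T$. Let $\OPT_T$ be the least cost of any schedule for the same input.
The long-run ratio of expectations is
$\limsup_{T\to\infty}\E[\ALG_T]/\E[\OPT_T]$.

\subsection{Three standard facts}
\begin{enumerate}
\item[(P1)] A fixed interval of length $p$ contains no arrival of a
rate-$\lambda$ process with probability $e^{-\lambda p}$. Its arrivals
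wait a total of $\lambda p^2/2$, in expectation, for the interval to end.
\item[(P2)] Marking each type-$i$ request independently with probability
$x_i/\lambda_i$ gives independent Poisson processes of marked requests,
with rates $x_i$.
\item[(P3)] Let $Z(t)\in\{0,1\}$ be left-continuous and determined by the
marked arrivals before $t$. The expected number of marked type-$i$
arrivals at times $t\le T$ with $Z(t)=1$ equals
$x_i\,\E\int_0^TZ(t)\,dt$; see \cite{wolff}.
\end{enumerate}

\section{Nested clocks: the algorithm and its guarantee}
\label{sec:algorithm}

\begin{theorem}[Prescribed-resource guarantee]\label{thm:main}
For every instance there are a deterministic online algorithm, which
completes every finite input, and a constant $K$ depending only on the
instance, such that
\[
 \E[\ALG_T]\le1.995\,\E[\OPT_T]+K\qquad(T\ge0).
\]
For rational costs and rates, the same holds with $1.998$ in place of
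$1.995$ after deterministic preprocessing in time polynomial in the
input length. The long-run ratios are at most $1.995$ and $1.998$,
respectively.
\end{theorem}

\subsection{The service rule}
Call $p\in[0,\infty)^I$ \emph{nested} if the ratio of any two of its
positive entries is an integer power of two. Such a vector defines an
online rule. If $p_i=0$, each request of type $i$ is served alone on
arrival. Otherwise type $i$ is \emph{due} at the times
$p_i,2p_i,3p_i,\ldots$, and the pending requests of all types due at the
same time form one batch. No request waits longer than its period.

\subsection{Choosing the periods}
The following definitions apply to every $p\ge0$, nested or not. Fix a
resource $j$ and order its users by nondecreasing $p_i$, writing
$l\prec i$ if user $l$ precedes user $i$. In this order, divide
$[0,\Lambda_j]$ into \emph{segments} of lengths $\lambda_i$. Let $P_j$ be
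the continuous function with $P_j(0)=0$ and slope $p_i$ on the segment
of $i$. It is convex, nondecreasing, and independent of how ties are
broken. Define
\begin{equation}\label{eq:rho}
 \rho_j(p)=\int_0^{\Lambda_j}e^{-P_j(v)}\,dv
 =\sum_{i\in I_j}\frac{1-e^{-\lambda_ip_i}}{p_i}
   \prod_{l\prec i}e^{-\lambda_lp_l},
\end{equation}
where the fraction means $\lambda_i$ if $p_i=0$. Put
\[
 Q(p)=\frac12\sum_i\lambda_ip_i+\sum_jw_j\rho_j(p),\qquad
 F(p)=\frac{1.041}2\sum_i\lambda_ip_i+\sum_jw_j\rho_j(p).
\]
For nested $p$, we will see that $Q(p)$ bounds the cost per unit time of
the rule. The factor $1.041$ in $F$ pays for rounding. Since $F$ is
continuous, positive, and tends to infinity with $\|p\|$, it has a
minimum $F^*>0$. The algorithm minimizes $F$, rounds the minimizer to a
nested vector, and runs the rule with that vector.

\subsection{Tree consequences}
Let the resources be the edges of a tree. If each $R_i$ is a path to the
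root, the union for a batch is the smallest rooted subtree serving it,
so the model is rooted multi-level aggregation. If each $R_i$ is the
path between a prescribed pair of vertices, the union is a forest. Its
components can be bought as simultaneous connected services at the same
total cost. Theorem~\ref{thm:main} therefore applies to both tree
problems of \cite{lrl}.

\section{Proof of the prescribed-resource guarantee}\label{sec:proof}
The first two lemmas show that $F^*T\le1.995\,\E[\OPT_T]$. The next two
give an online rule whose cost per unit time is at most $F^*$.

\subsection{What the offline optimum must purchase}
Fix $T>0$. An optimal schedule serves each batch at its last arrival, so
there are finitely many candidates for each input. We select an optimal
one by a fixed tie-breaking rule. Let $\nu_jT$ be its expected number of
purchases of $j$, and let $\lambda_i\tau_iT$ be the expected total wait
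of its type-$i$ requests. These are finite, because serving everything
on arrival has finite expected cost, and
\begin{equation}\label{eq:opt}
 \frac{\E[\OPT_T]}T=\sum_i\lambda_i\tau_i+\sum_jw_j\nu_j.
\end{equation}

\begin{lemma}[Window inequality]\label{lem:offline}
For every resource $j$ and all numbers $x_i\in[0,\lambda_i]$,
\[
 \sum_{i\in I_j}x_i\le(e-1)\nu_j+
 \Bigl(\sum_{i\in I_j}x_i\sqrt{\tau_i}\Bigr)^2.
\]
\end{lemma}
\begin{proof}
Write $A=\sum x_i$ and $S=\sum x_i\sqrt{\tau_i}$, with sums over $I_j$.
Mark each request of type $i\in I_j$ with probability $x_i/\lambda_i$,
using independent coins that the schedule does not see. If $S=0$, then
almost surely the marked requests are served on arrival, at distinct
times, and so $A\le\nu_j$. Assume $S>0$ and put $d_i=\sqrt{\tau_i}/S$.
Then $\sum x_id_i=1$.

Fix $z>0$. Give a marked type-$i$ request arriving at time $t$ the
window $[t,t+zd_i]$. Scan the windows in order of arrival, and keep each
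one that is disjoint from those already kept. Let $Z(t)$ indicate that
no kept window opened before $t$ contains $t$, and put
$H=\E\int_0^TZ(t)\,dt$. By (P2) and (P3), we keep $x_iH$ windows of type
$i$ in expectation. The kept windows cover all times with $Z(t)=0$, so
\[
 T-H\le\sum x_iH\cdot zd_i=zH.
\]
Hence the expected number of kept windows is $AH\ge AT/(1+z)$.

Call a marked request \emph{late} if the optimum serves it after its
window ends, and let $N(z)$ be the number of late requests. A kept
window contains a purchase of $j$ unless its request is late. As the
kept windows are disjoint,
\begin{equation}\label{eq:windows}
 \frac{AT}{1+z}\le\nu_jT+\E[N(z)].
\end{equation}
A type with $\tau_i=0$ almost surely has no late requests. For any other
type, a marked request with wait $W$ is late exactly when $z<W/d_i$.
Since the coins are independent of the schedule, the marked type-$i$
requests have expected total wait $x_i\tau_iT$. Therefore
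\[
 \int_0^\infty\E[N(z)]\,dz
 =T\sum_{i\in I_j:\,\tau_i>0}\frac{x_i\tau_i}{d_i}=TS^2.
\]
Integrating \eqref{eq:windows} over $0<z<e-1$ gives
$AT\le(e-1)\nu_jT+TS^2$.
\end{proof}

\subsection{From offline waiting times to periods}

\begin{lemma}[Purchase comparison]\label{lem:compare}
Let $\frac12\le\theta<1$ and $b=2+\ln\frac\theta{1-\theta}$. Then
$\theta\rho_j(b\tau)\le(e-1)\nu_j$ for every resource $j$.
\end{lemma}
\begin{proof}
Form the segments and the function $P_j$ for $p=b\tau$, and write
$\tau(v)=\tau_i$ on the segment of $i$. Put
\[
 y(v)=\theta e^{-P_j(v)},\qquad \kappa(v)=\min\{1,2y(v)\},
\]
so that $0<y<\kappa\le1$. Let $x_i\in[0,\lambda_i]$ be the integral of
$\kappa$ over the segment of $i$. The sums $A$ and $S$ of the preceding
proof become $A=\int\kappa\,dv$ and $S=\int\kappa\sqrt\tau\,dv$, with
integrals over $[0,\Lambda_j]$. By Cauchy--Schwarz,
\[
 S^2\le\int(\kappa-y)\,dv\cdot\int\frac{\kappa^2\tau}{\kappa-y}\,dv.
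\]
The first factor is $A-\theta\rho_j(b\tau)$. In the second, substitute
$dy=-b\tau y\,dv$. As $y$ is nonincreasing with values in $(0,\theta]$,
this factor is at most
\[
 \frac1b\left(\int_0^{1/2}4\,dy+
 \int_{1/2}^\theta\frac{dy}{y(1-y)}\right)=1.
\]
Thus $\theta\rho_j(b\tau)\le A-S^2$, which is at most $(e-1)\nu_j$ by
Lemma~\ref{lem:offline}.
\end{proof}

Take $\theta=25/29$. Then $b/2=1+\ln(5/2)<1.9163$ and $1/\theta=1.16$.
Both $1.041\cdot1.9163$ and $1.16(e-1)$ are less than $1.995$, so
\eqref{eq:opt} gives
\begin{equation}\label{eq:lower}
 F^*\le F(b\tau)
 \le1.041\,\frac b2\sum_i\lambda_i\tau_i+1.16(e-1)\sum_jw_j\nu_j
 \le1.995\,\frac{\E[\OPT_T]}T.
\end{equation}
The witness $\tau$ depends on $T$, but $F^*$ does not.

\subsection{The cost of nested clocks}

\begin{lemma}[Clock cost]\label{lem:clock}
For nested $p$ and every $T\ge0$, the service rule satisfies
\[
 \E[\ALG_T]\le TQ(p)+\sum_i\bigl(w(R_i)+\lambda_ip_i^2/2\bigr).
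\]
\end{lemma}
\begin{proof}
Charge each purchase of $j$ up to time $T$ to the first user, in the
order $\prec$, that has a request in the batch. A user with $p_i=0$
receives $\lambda_iT$ charges in expectation. A user with $p_i>0$ is due
at most $T/p_i$ times. At each of these times, every preceding user with
a positive period is also due. So $i$ is charged exactly when its queue
is nonempty and theirs are empty. By (P1) and independence, this has
probability $(1-e^{-\lambda_ip_i})\prod_{l\prec i}e^{-\lambda_lp_l}$.
By \eqref{eq:rho}, the expected number of purchases of $j$ up to time
$T$ is at most $T\rho_j(p)$.

After $T$ each type is served at most once, for a total of at most
$\sum_iw(R_i)$. The arrivals of a type with $p_i>0$ lie in at most
$T/p_i+1$ periods, each contributing at most $\lambda_ip_i^2/2$ to the
expected wait.
\end{proof}

\subsection{Rounding to nested periods}
Let $\sigma=1/(2\ln2)$. For $p\ge0$ and $a\in[1,2)$, define a nested
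vector $p^a$ by leaving zero entries at zero and otherwise setting
\[
 p_i^a=\sigma a\,2^{k_i(a)},\qquad k_i(a)=\lceil\log_2(p_i/a)\rceil.
\]

\begin{lemma}[Rounding]\label{lem:round}
For every $p\ge0$ there is an $a\in[1,2)$ with $Q(p^a)\le F(p)$.
\end{lemma}
\begin{proof}
Choose $\log_2a$ uniformly in $[0,1)$. For $p_i>0$, the difference
$k_i(a)-\log_2(p_i/a)$ is also uniform in $[0,1)$. Hence each multiplier
$U_i=p_i^a/p_i$ has the distribution of $U=\sigma a$, and
\[
 \E[U]=\frac1{2\ln^22}<1.041,\qquad \E[1/U]=1.
\]
It suffices to prove $\E[\rho_j(p^a)]\le\rho_j(p)$ for each $j$, for
then $\E[Q(p^a)]\le F(p)$.

Write $P$ and $P^a$ for the functions $P_j$ of $p$ and $p^a$. Rounding
is monotone, so both can be formed from the same segments. For fixed
$v$, therefore, $P^a(v)$ is a convex combination of the numbers
$U_iP(v)$, with weights that do not depend on $a$ (or else
$P^a(v)=P(v)=0$). Convexity of the exponential gives
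$\E[e^{-P^a(v)}]\le\E[e^{-UP(v)}]$.

For $s\ge0$ let $V(s)=\max\{v\in[0,\Lambda_j]:P(v)\le s\}$. This
function is concave because $P$ is convex. For $u>0$, writing
$e^{-uP(v)}=\int_{uP(v)}^\infty e^{-s}\,ds$ shows that
\[
 \int_0^{\Lambda_j}e^{-uP(v)}\,dv=\int_0^\infty e^{-s}V(s/u)\,ds.
\]
By Jensen's inequality and $\E[1/U]=1$,
\[
 \E[\rho_j(p^a)]\le\int_0^\infty e^{-s}\,\E[V(s/U)]\,ds
 \le\int_0^\infty e^{-s}V(s)\,ds=\rho_j(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, constant $1.995$]
Apply Lemma~\ref{lem:round} to a minimizer of $F$, and run the rule with
the resulting periods. They depend only on the instance.
Lemma~\ref{lem:clock} and \eqref{eq:lower} give
\[
 \E[\ALG_T]\le TF^*+K\le1.995\,\E[\OPT_T]+K.
\]
Since $F^*>0$, inequality \eqref{eq:lower} also shows that
$\E[\OPT_T]\to\infty$. Thus $K$ does not affect the long-run ratio.
\end{proof}

\subsection{Polynomial-time preprocessing}
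We use the ellipsoid method in the following standard form
\cite[Section~4.3]{gls}. Let $f$ be convex and $L$-Lipschitz in the
$\ell_1$ norm on a full-dimensional rational box. Suppose that its value
at a rational point can be computed to within $2^{-m}$ in time
polynomial in $m$ and the input length. Then a rational point of the box
with $f\le\min f+\delta$ can be found deterministically in time
polynomial in the input length and the encoding lengths of the box, $L$,
and $\delta$.\footnote{The statement in \cite{gls} concerns functions on
all of $\mathbb R^n$. Apply it to the convex extension
$\min_q\{f(q)+L\|p-q\|_1\}$, where $q$ ranges over the box. The minimum
is attained at the coordinatewise projection of $p$ onto the box.}

\begin{proof}[Proof of Theorem~\ref{thm:main}, constant $1.998$]
We first check these hypotheses for $F$. Let
$M=F(0)=\sum_jw_j\Lambda_j$. Every minimizer lies in the box
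$0\le p_i\le2M/\lambda_i$. Since the segments are sorted by period,
\begin{equation}\label{eq:min}
 P_j(v)=\min\Bigl\{\sum_{i\in I_j}x_ip_i:
 0\le x_i\le\lambda_i,\ \sum_{i\in I_j}x_i=v\Bigr\}.
\end{equation}
This is concave in $p$ and $\lambda_i$-Lipschitz in $p_i$. Hence
$e^{-P_j(v)}$ is convex in $p$, so is $F$, and we may take
$L=(1+M)\max_i\lambda_i$. At a rational point, \eqref{eq:rho} expresses
$F$ and $Q$ as rational combinations of polynomially many numbers
$e^{-x}$ with rational $x\ge0$. Each can be computed to within $2^{-m}$
in polynomial time: use $0$ if $x\ge m$, and the Taylor series otherwise.

To turn additive errors into relative ones, fix a resource $j$ and a
user $i$, and put $\mu=\min\{1/2,\,w_j\lambda_i/3\}$. If
$\lambda_ip_i\ge1$, then $Q(p)\ge1/2$. Otherwise \eqref{eq:min} gives
$P_j\le1$ on $[0,\lambda_i]$, and so $\rho_j(p)\ge\lambda_i/e$. Thus
$F\ge Q\ge\mu$ everywhere. With $\varepsilon=1/2000$, proceed as follows.
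\begin{enumerate}
\item Find a rational $p\ge0$ with $F(p)\le F^*+\varepsilon\mu$.
\item Let $a$ range over $1$ and the numbers
$p_i/2^{\lfloor\log_2p_i\rfloor}$ with $p_i>0$. Let $h$ range over the
multiples of $\varepsilon/2$ in $[1/2,3/2]$. For each pair, list the
nested vector with entries $h2^{k_i(a)}$, and with zeros where $p_i=0$.
\item Evaluate $Q$ to within $\varepsilon\mu/2$ on these $O(|I|)$
vectors, and output one, $q$, with the smallest estimate.
\end{enumerate}
The exponents $k_i(a)$ are right-continuous in $a$ and change only at
the listed values, so every exponent vector with $a\in[1,2)$ occurs in
step~2. Take the vector $p^a$ of Lemma~\ref{lem:round} and round its base
$\sigma a\in(1/2,3/2)$ up to a multiple of $\varepsilon/2$. The result is
on the list. Its periods have grown by a factor of at most
$1+\varepsilon$ and no $\rho_j$ has increased, so its value of $Q$ is at
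most $(1+\varepsilon)F(p)$. Steps~1 and~3 each lose at most another
factor $1+\varepsilon$. Hence $Q(q)\le(1+\varepsilon)^3F^*$. As
$1.995(1+\varepsilon)^3<1.998$, Lemma~\ref{lem:clock} and
\eqref{eq:lower} finish the proof as before.
\end{proof}

\section{Concluding remarks}
The proof uses only the mean waits and the purchase rates of the offline
schedule. Optimality plays no part in Lemma~\ref{lem:offline}, and
neither does the pattern of overlap. We have not tried to optimize the
constant. The best lower bound we know is about $1.409$, which
\cite{lrl} shows to be the exact worst-case ratio for one resource.
Whether overlapping resources force a larger ratio is not settled here.

\section*{Declaration of AI use}
This paper, including its proofs, was produced by an AI system (Claude).
No step relies on a computer calculation.

\appendix
\section{Comparison with the parameterized bound}\label{app:family}
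Theorems~7.9 and~7.11 of \cite{lrl} are stated in terms of the
coefficient $(r\beta+D)/C(\beta)$ for arbitrary $r>1$ and $\beta>0$.
Here $D=1/(4\ln^22)>0.52$, and $C(\beta)$ is the long-run offline cost
per unit time for one resource of cost $\beta$ and arrivals of rate one.
We check that this coefficient always exceeds $2$, so that
Theorem~\ref{thm:main} improves every bound in that family. The proof of
Theorem~\ref{thm:main} does not use this remark.

Consider the following offline rule. Start a batch with the first
unserved request. Add the next request if it follows within time
$\ln3$. In that case, add a third if it follows the second within time
$\ln2$. Serve the batch at its last arrival. Successive batches are
independent and identically distributed, with mean size
$1+\frac23+\frac13=2$ and mean total wait
\[
 \int_0^{\ln3}xe^{-x}\,dx+\frac23\int_0^{\ln2}2xe^{-x}\,dx
 =\frac{4-\ln12}3<0.51.
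\]
The renewal--reward theorem gives
$C(\beta)\le(\beta+0.51)/2<(r\beta+D)/2$.

\end{document}
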